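# Closed-Form Orbital Vortex Crystal and Exact Skyrmion Eigenstate in a Triangular Atom Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that $p$-orbital bosons in a triangular lattice form a chiral Skyrmion texture in the unit-filling Mott insulator. We treat the orbital-exchange model of this system analytically. For all hopping ratios between $3-2\sqrt2$ and $3+2\sqrt2$, we obtain a noncoplanar nine-site vortex crystal in closed form. We prove that it is a local energy minimum among all product states. We also prove that it is the unique minimum, up to symmetry and one accidental angle, in a class that allows arbitrary in-plane textures and every $3\times3$-periodic pattern of angular momentum. Its vortices have charges $(-1,-1,2)$, so its net Skyrmion number vanishes. At hopping ratio $3\pm2\sqrt2$, a different crystal, with Skyrmion number two per cell, is an exact excited eigenstate of the quantum model on arbitrarily large lattices.

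*Introduction.* Bosons in the excited bands of optical lattices carry an orbital pseudospin whose exchange depends on the bond direction [1,2]. On the triangular lattice, Chen and Xie studied the ferro-orbital Mott state [3]. Cao, Han, Yuan, Li and Li then reported a chiral Skyrmion lattice over much of the Mott regime [4]. Their evidence came from dynamical mean-field theory and exact diagonalization of up to 24 sites. They gave no analytic form for the texture and no Skyrmion number.

The same exchange model describes non-Kramers magnets. There, Liu, Li and Chen treated the easy-axis regime with three- and six-sublattice mean-field states, and noted that competing orders might be missed [5]. More recently, Park *et al.* found a four-site Skyrmion lattice numerically, using a field and a coupling between longitudinal and transverse components [6]. Time reversal forbids that coupling for $p$ orbitals.

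In this letter we find a mean-field state below those of Ref. [5] and prove an energy inequality that singles it out. We compute its topological charge, and we construct an exact quantum Skyrmion lattice. The proofs of the three theorems are in the Supplementary Material.

*Model and Hamiltonian.* Sites are $\mathbf r=i\mathbf e_1+j\mathbf e_2$, and the bond vectors $\mathbf e_{1,2,3}$ lie at angles $\theta_m=0,\pi/3,2\pi/3$. For contact interactions, second order in the hopping gives [2,4]

$$
H=\sum_{\mathbf r,m}\mathbf S_{\mathbf r}\cdot\mathsf J_m\mathbf S_{\mathbf r+\mathbf e_m},\qquad
(J_x,J_y,J_z)=\frac3U\Big(-\frac{t_\parallel^2+t_\perp^2}{2},\ t_\parallel t_\perp,\ 3t_\parallel t_\perp\Big).
\tag{1}
$$

Here $S=1/2$, $L_z=2S^z$, and $\mathsf J_m$ is $\mathrm{diag}(J_x,J_y,J_z)$ rotated about $z$ by $2\theta_m$.

A product state is specified by unit vectors $\mathbf n=\langle\mathbf S\rangle/S$. We write $z=n^z$ and $\psi=n^x+in^y$. In units of $3S^2(t_\parallel+t_\perp)^2/4U$, the energy per site is

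$$
e=\frac1N\sum_{\rm bonds}\big[Jzz'-\mathrm{Re}(\gamma\psi\psi')-\lambda\,\mathrm{Re}(\psi\psi'^*)\big],
\tag{2}
$$

$$
\lambda=\Big(\frac{t_\parallel-t_\perp}{t_\parallel+t_\perp}\Big)^2,\qquad J=3(1-\lambda).
$$

The factor $\gamma$ equals $1,\omega,\omega^2$ on bonds along $\mathbf e_1,\mathbf e_2,\mathbf e_3$, with $\omega=e^{2\pi i/3}$.

We take $0\le\lambda\le1/2$. This means $3-2\sqrt2\le t_\parallel/t_\perp\le3+2\sqrt2$, or $3/2\le J\le3$. Except in Theorem 3, the lattice is a torus whose two periods are multiples of three.

*Orbital vortex crystal.* Sublattice $k=1,2,3$ consists of the sites with $i-j\equiv k \pmod 3$. For any angle $\vartheta$, set $\vartheta_j=\vartheta-2\pi j/3$ and

$$
(z,\psi)=\begin{cases}(z_0,\ s_0e^{i\vartheta_j})&k=1,\\ (z_0,\ s_0e^{-i\vartheta_j})&k=2,\\ (-1,\ 0)&k=3,\end{cases}
\qquad z_0=\frac J{J+1},\quad s_0=\frac{\sqrt{2J+1}}{J+1}.
\tag{3}
$$

We call sublattice 3 the cores. The other two form a honeycomb, and every honeycomb bond has $\gamma\psi\psi'=s_0^2$.

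Around any site, $\psi$ sums to zero over the three neighbors in a given sublattice, so the $\lambda$ term exerts no field. Around a core, $\gamma\psi$ also sums to zero. The energy gradient on sublattice $k$ is therefore $-3h_k\mathbf n$, with

$$
(h_1,h_2,h_3)=(1,1,P),\qquad P=\frac{2J^2}{J+1}.
$$

The state is stationary for every $\vartheta$, and its energy is

$$
e_*=-\frac{P+2}{2}=-J-\frac1{J+1}.
\tag{4}
$$

Translations and time reversal give six such circles of states, which we call the vortex crystals. Their polar angles are those of the Y state of Miyashita and Kawamura [7]. Their azimuthal pattern is of the kind known from honeycomb models with bond-dependent exchange [8].

Let $z_{\mathbf q}=N^{-1}\sum_{\mathbf r} z_{\mathbf r}e^{-i\mathbf q\cdot\mathbf r}$, $\epsilon(\mathbf q)=\sum_m\cos(\mathbf q\cdot\mathbf e_m)$ and $\mathbf K=(4\pi/3,0)$.

**Theorem 1.** *Every product state satisfies*

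$$
e-e_*\ \ge\sum_{\mathbf q\ne0,\pm\mathbf K}\Big[J\epsilon(\mathbf q)+\frac3{J+1}\Big]\,|z_{\mathbf q}|^2 .
\tag{5}
$$

*Suppose the bracket is positive at every $\mathbf q\neq0,\pm\mathbf K$ with $z_{\mathbf q}\ne0$. Then $e\ge e_*$, with equality only for the vortex crystals.*

The theorem places no condition on the in-plane angles. Its hypothesis holds for every three-sublattice pattern of $L_z$. It also holds for every $3\times3$-periodic pattern, because the six additional momenta have $\epsilon=0$.

This class contains the ferro-orbital state and all the mean-field states of Ref. [5]. The $L_z$ stripe lies outside it, but has the higher energy $-J$. As an example, take $t_\parallel=t_\perp$. The six-sublattice state of Ref. [5] has $e=\min_s[-3(1-s^2)-\tfrac23(2s+s^2)]=-67/21$, whereas $e_*=-13/4$.

The next result covers small perturbations at all momenta, including those where the bracket in Eq. (5) is negative.

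**Theorem 2.** *At a vortex crystal, the Hessian of $e$ over all product states is positive semidefinite. Its only zero mode is a shift of $\vartheta$.*

The crystals are thus local minima, and their linear spin-wave frequencies are real. The zero mode is not a symmetry of $H$. If this texture underlies the gapped phase reported in Ref. [4], the gap must come from quantum fluctuations.

*Topological charge.* Going counterclockwise around a core in row $j$, the phase of $\psi$ advances alternately by $\Delta_j=2\pi/3-2\vartheta_j$ and by $-2\pi/3-\Delta_j$. Reduce each step to $(-\pi,\pi)$. The winding number is then $2$ if $\Delta_j\in(\pi/3,\pi)$, and $-1$ otherwise.

The three cores of a cell have values of $\Delta_j$ spaced by $2\pi/3$, so their windings are $(-1,-1,2)$. The only exception is $\vartheta\equiv\pi/6 \pmod{\pi/3}$, where some steps equal $\pi$ and the winding is undefined.

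The lattice Skyrmion number is the degree of the map obtained by geodesic interpolation on each triangle [9]. Every triangle has one vertex at the south pole. Away from the exceptional angles, no triangle reaches the north pole, so the degree is zero.

The scalar chirality $\mathbf n\cdot(\mathbf n'\times\mathbf n'')$, summed over the six triangles around a core, is

$$
-3s_0^2\big[\sin\Delta_j-\sin(2\pi/3+\Delta_j)\big]=-3\sqrt3\,s_0^2\cos2\vartheta_j .
\tag{6}
$$

The crystal is therefore noncoplanar for every $\vartheta$, but its chirality averages to zero. A nonzero chirality on a single triangle, the diagnostic of Ref. [4], does not imply a net topological charge. Our nine-site cell fits the $3\times6$ cluster on which that work resolved its texture, although we have made no site-by-site comparison.

*Exact quantum Skyrmion lattice.* Take a torus with even periods. Give a site type $0$ if both coordinates are even, and type $m$ if it differs from such a site by $\mathbf e_m$. For $-1<\zeta<0$ and $s=\sqrt{1-\zeta^2}$, let $|\Psi_\zeta\rangle$ be the product of spin coherent states along

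$$
\mathbf n_0=(0,0,1),\qquad \mathbf n_m=(s\cos2\theta_m,\ s\sin2\theta_m,\ \zeta).
\tag{7}
$$

**Theorem 3.** *The state $|\Psi_\zeta\rangle$ has Skyrmion number $\pm2$ per four-site cell. For any spin $S$, it is an eigenstate of $H-B\sum_{\mathbf r} S^z_{\mathbf r}$ whenever*

$$
\begin{gathered}
J_y=\zeta J_x,\qquad 4(1+\zeta)J_z=-(3+2\zeta+3\zeta^2)J_x,\\
B=S\big[2(1+2\zeta)J_z-\zeta(J_x-3J_y)\big].
\end{gathered}
\tag{8}
$$

The couplings in Eq. (1) obey $J_z=3J_y$. Equation (8) then reduces to $(3\zeta+1)(5\zeta+3)=0$, with $\zeta=-2t_\parallel t_\perp/(t_\parallel^2+t_\perp^2)$.

The root $\zeta=-1/3$ gives $t_\parallel/t_\perp=3\pm2\sqrt2$ and $B=0$. The Hamiltonian (1) itself then has a regular tetrahedral Skyrmion lattice as an exact eigenstate, with energy $-9t_\parallel t_\perp/4U$ per site. This is an excited state, since $e=-3/2$ while $e_*=-19/10$. The other root gives an exact eigenstate at $t_\parallel=3t_\perp$ and $B=-18t_\perp^2/U$.

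The factorization method goes back to Ref. [10] and has produced other product eigenstates [11]. Tetrahedral order is familiar from Ref. [12]. It is also dual to the ferromagnet in the Kitaev–Heisenberg model [13], but that duality needs the longitudinal–transverse coupling absent here. We know of no earlier exact Skyrmion eigenstate of Eq. (1).

*Experimental detection.* The vortex crystal has

$$
\langle L_z\rangle=\pm\frac{J-1-2(2J+1)\cos(\mathbf K\cdot\mathbf r)}{3(J+1)}.
$$

Its mean angular momentum per atom is $\pm1/6$ at $t_\parallel=t_\perp$. Its in-plane polarization has six equal Bragg peaks, two thirds of the way to the $M$ points. These peaks distinguish it from the states of Ref. [5] and could be measured with inter-orbital transfer [14]. If the tetrahedral state is prepared at the special hopping ratio, its texture does not evolve under Eq. (1).

*Conclusion.* We have obtained a stable orbital vortex crystal in closed form, with its energy and charges, over a 34-fold range of hopping ratios. We have also shown that the same Hamiltonian supports an exact quantum Skyrmion lattice.

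These results have three limits. We have not excluded a distant product state of lower energy, although Eq. (5) requires it to carry $L_z$ weight at momenta other than $\pm\mathbf K$ with $\epsilon(\mathbf q)<-3/[J(J+1)]$. We have not proved long-range order in the spin-$1/2$ ground state. Finally, third-order exchange is omitted throughout.

---

# Supplementary Material

## S1. Triangle averages

On each triangle, let $\gamma_{(k)}$ be the factor of the bond opposite the vertex in sublattice $k$. Define $\phi_k=\gamma_{(k)}^*\psi_k$ on up triangles, and let $\phi_k$ be the complex conjugate of this expression on down triangles. In the Supplementary Material, $\langle\cdot\rangle$ is the average over all triangles.

We use four facts:

- The three factors on a triangle have product one.
- $\gamma_{(k+1)}/\gamma_{(k)}$ equals $\omega^*$ on up triangles and $\omega$ on down triangles.
- Each bond lies in one triangle of each kind.
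- Each site sees all three values of $\gamma_{(k)}$ among its triangles of either kind.

For any complex field $\psi$, they give

$$
\langle|\phi_k|^2\rangle=s_k^2,\quad \langle\phi_k^2\rangle=0,\quad
\langle\phi_k\phi_{k+1}\rangle=\alpha_{k+2},\quad \langle\phi_k\phi_{k+1}^*\rangle=\omega^*\beta_{k+2}.
\tag{S1}
$$

Here $s_k^2$ is the mean of $|\psi|^2$ on sublattice $k$. The real numbers $\alpha_k$ and $\beta_k$ are the means of $\mathrm{Re}\,\gamma\psi\psi'$ and $\mathrm{Re}\,\psi\psi'^*$ on bonds avoiding that sublattice.

The in-plane part of $e$ is $-\sum_kw_k$, where

$$
w_k=\alpha_k+\lambda\beta_k=c_k\,s_{k+1}s_{k+2}.
$$

This defines $c_k$. We set $c_k=0$ if either amplitude vanishes.

**Lemma 1.** *Let $D=1-7\lambda^2/4$ and*

$$
\mathcal N(x,y)=\frac4{3D}\Big[\big(1+\tfrac12\lambda^2\big)(x^2+y^2)+\big(4\lambda-\tfrac52\lambda^3\big)xy\Big].
$$

*For all real $x,y$ and every labeling of the sublattices,*

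$$
\begin{pmatrix}1&c_3&xc_2\\c_3&1&yc_1\\xc_2&yc_1&\mathcal N(x,y)\end{pmatrix}\succeq0 .
\tag{S2}
$$

*Proof.* For complex functions on triangles, put $(f,g)=\mathrm{Re}\langle fg^*\rangle$. Define

$$
\Lambda g=g+\ell^*g^*,\qquad \ell=-\lambda(5+i\sqrt3)/4 .
$$

Since $1-|\ell|^2=D>0$, the form $(f,g)_\Lambda=(f,\Lambda g)$ is an inner product. The inverse is $\Lambda^{-1}g=(g-\ell^*g^*)/D$.

Take $v_1=\phi_1^*$ and $v_2=\phi_2$. Equation (S1) and $\mathrm{Re}(\ell\omega)=\lambda$ give $\|v_k\|_\Lambda^2=s_k^2$ and $(v_1,v_2)_\Lambda=w_3$.

For any $u=p\phi_3+q\phi_3^*$, Eq. (S1) also gives

$$
(u,v_1)=\alpha_2\,\mathrm{Re}\,p+\beta_2\,\mathrm{Re}(\omega q),\qquad
(u,v_2)=\alpha_1\,\mathrm{Re}\,q+\beta_1\,\mathrm{Re}(\omega p).
\tag{S3}
$$

Choose $p=x-i(x+2\lambda y)/\sqrt3$ and $q=y-i(y+2\lambda x)/\sqrt3$. These pairings then equal $xw_2$ and $yw_1$. Moreover,

$$
|p|^2+|q|^2=\tfrac43\big[(1+\lambda^2)(x^2+y^2)+2\lambda xy\big],
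$$

$$
\mathrm{Re}(\ell pq)=\tfrac13\big[\lambda^2(x^2+y^2)-(4\lambda-5\lambda^3)xy\big].
$$

Thus $v_3=\Lambda^{-1}u$ has

$$
\|v_3\|_\Lambda^2=\frac{|p|^2+|q|^2-2\mathrm{Re}(\ell pq)}{D}\,s_3^2=\mathcal N(x,y)\,s_3^2 .
$$

The matrix (S2) is the Gram matrix of the vectors $v_k/s_k$. A vanishing $s_k$ merely decouples one row. Cyclic relabelings preserve Eq. (S1), and exchanging labels 1 and 2 amounts to exchanging $x$ and $y$. ∎

The determinant of (S2) gives

$$
x^2c_2^2+y^2c_1^2-2xy\,c_1c_2c_3\le\mathcal N(x,y)(1-c_3^2).
\tag{S4}
$$

We need two bounds on $\mathcal N$. Put $\nu=\mathcal N(1,-1)$. Then

$$
\tfrac89J-\nu=\frac4{3D}\,\lambda\big(\tfrac12-\lambda\big)(4-\lambda)\ge0 .
\tag{S5}
$$

Next put $g=(J-1)/(J+1)\le1/2$ and $\rho=1+g$. The coefficient of $x^2$ in $\mathcal N$ is at most $8/3$, and $g^2/\rho\le1/6$. Also, $P-8J/9$ increases from the value $7/15$ at $J=3/2$. Hence

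$$
\nu\le\mathcal N(\rho^{1/2},-\rho^{-1/2})\le\tfrac89J+\tfrac49<P .
\tag{S6}
$$

## S2. Proof of Theorem 1

We reduce the problem to three planar spins. The use of sublattice multipliers follows Lyons and Kaplan [15].

For $0\le\eta<1-g$, define on the three disks $z_k^2+s_k^2\le1$

$$
f_\eta=\sum_k\Big[Jz_kz_{k+1}-c_ks_{k+1}s_{k+2}-\frac\eta2(1-z_k^2-s_k^2)\Big].
$$

Let $\sigma=P+2=2J+1-g$, so that $e_*=-\sigma/2$.

**Lemma 2.** *If the $c_k$ satisfy (S2), then $f_\eta\ge-\sigma/2$. Equality with all $s_k\geq0$ requires, after relabeling,*

$$
c_3=1,\quad s_3=0,\quad s_1=s_2=s_0,\quad z_3=\pm1,\quad z_1=z_2=-z_0z_3 .
$$

*Proof.* Suppose the minimum is at most $-\sigma/2$. Multiply all $c_k$ and $\eta$ by $\tau\in[0,1]$, which preserves (S2). The minimum is continuous in $\tau$ and equals $-J>-\sigma/2$ at $\tau=0$. It therefore equals $-\sigma/2$ for some $\tau>0$. We work with these scaled parameters and show that $\tau=1$.

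At a minimizer there are multipliers $h_k\ge\eta$, with $h_k=\eta$ for a spin inside its disk, such that

$$
J(z_{k+1}+z_{k+2})=-h_kz_k,\qquad c_{k+2}s_{k+1}+c_{k+1}s_{k+2}=h_ks_k .
\tag{S7}
$$

Multiplying by $z_k$ and $s_k$ and summing gives $2f_\eta=-\sum_kh_k$. Hence $\sum_kh_k=\sigma$.

*Neither linear system in (S7) is solved trivially.* First suppose all $z_k$ vanish. Apply (S2) with $(x,y)=(1,-1)$ to the vector $(s_1,-s_2,-s_3)$. This gives $2\sum_k c_ks_{k+1}s_{k+2}\le s_1^2+s_2^2+\nu s_3^2$. Since $\eta<1$, it follows that $2f_\eta\ge-2-\max(\nu,1)>-\sigma$, a contradiction.

Now suppose all $s_k$ vanish. The bound $-\sum_k z_kz_{k+1}\le\min(1,\frac12\sum_k z_k^2)$ gives $f_\eta\ge-J-\eta/2>-\sigma/2$, again a contradiction.

Both determinants in (S7) therefore vanish:

$$
h_1h_2h_3=J^2(\sigma-2J)=P,\qquad P=\sum_kh_kc_k^2+2c_1c_2c_3 .
\tag{S8}
$$

*The multipliers are bounded.* The arithmetic–geometric mean inequality gives $h_k(\sigma-h_k)^2\ge4P$. The corresponding cubic has roots $1-g$, $P$, and a third root above $\sigma$. Thus $1-g\le h_k\le P$. In particular $h_k>\eta$, so every spin lies on its circle.

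*One correlation is saturated.* Order the labels so that $c_3^2\ge c_2^2\ge c_1^2$. The bounds on $h_k$, together with their sum $P+2$, give

$$
\sum_kh_kc_k^2\le Pc_3^2+(1+g)c_2^2+(1-g)c_1^2 .
$$

Combining this with $1-g\le1/\rho$, Eq. (S8) and Eq. (S4), we find

$$
P(1-c_3^2)\le\rho c_2^2+\rho^{-1}c_1^2+2c_1c_2c_3\le\mathcal N(\rho^{1/2},-\rho^{-1/2})\,(1-c_3^2).
$$

Since $c_3^2\le1$, Eq. (S6) forces $c_3^2=1$. The unscaled correlations also have modulus at most one, so $\tau=1$. This proves the bound.

*Equality.* With $c_3^2=1$, Eq. (S4) gives $c_1=c_2=0$. Equation (S8) then gives $h_3=P$ and $h_1=h_2=1$. Solving Eq. (S7) on the circles gives the stated values. ∎

Now take any product state, and evaluate $f_\eta$ at the sublattice means $\bar z_k$ and the amplitudes $s_k$ of Eq. (S1). The means account for exactly the Fourier components of $z$ at $0$ and $\pm\mathbf K$. Let a prime denote a sum over all other momenta. Then

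$$
\sum_k(1-\bar z_k^2-s_k^2)=3{\sum_{\mathbf q}}'|z_{\mathbf q}|^2,\qquad
e=f_\eta+{\sum_{\mathbf q}}'\Big[J\epsilon(\mathbf q)+\frac{3\eta}2\Big]|z_{\mathbf q}|^2 .
$$

Applying Lemma 2 and letting $\eta\to1-g=2/(J+1)$ proves Eq. (5).

Suppose the brackets are positive and $e=e_*$. Then all primed components vanish, and Lemma 2 fixes $z$ and $|\psi|$. It also gives $\|v_1-v_2\|_\Lambda^2=2s_0^2(1-c_3)=0$. Hence $\gamma\psi\psi'=s_0^2$ on every honeycomb bond. The honeycomb is connected, so a single phase determines $\psi$. The state is therefore Eq. (3), up to translation and time reversal. ∎

## S3. Proof of Theorem 2

Perturb Eq. (3) by $\psi\to\psi+\xi$. In this section $\phi_k$, $s_k$, $w_k$ and $v_k$ refer to the field $\xi$.

On the honeycomb, let $a=\mathrm{Re}(\xi\psi^*)/s_0$ be the radial part of $\xi$. To first order, $\delta z=-(s_0/z_0)a$ there, and $\delta z=0$ on the cores. Using the multipliers $(1,1,P)$, the second-order change in energy is

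$$
e^{(2)}=\tfrac12(s_1^2+s_2^2+Ps_3^2)-\sum_kw_k+n_+A_+^2-n_-A_-^2,
$$

$$
A_\pm^2=\langle(a_1\pm a_2)^2\rangle,\qquad n_\pm=\frac{(J\pm1)(2J+1)}{4J^2}.
$$

Take $(x,y)=(-1,1)$ in the proof of Lemma 1, and set $d=v_2-v_1$. Completing the square gives

$$
e^{(2)}=\tfrac12\|d-v_3\|_\Lambda^2+\tfrac12(P-\nu)s_3^2+n_+A_+^2-n_-A_-^2 .
\tag{S9}
$$

Only the last term is negative. We control it with a test vector.

Let $v_1^a$, $v_2^a$ and $d^a$ be built from the radial field $a\psi/s_0$. On each triangle, $v_k^a$ equals $a_k$ times a phase common to $k=1,2$. The tangential part of $d$ is orthogonal to that phase. Therefore

$$
(d,d^a)=\|d^a\|^2=A_-^2,\qquad \|v_1^a+v_2^a\|=A_+ .
$$

By Eq. (S1), $\langle(d^a)^2\rangle=-\langle(v_1^a+v_2^a)^2\rangle$. It follows that

$$
(d^a,\Lambda^{-1}d^a)\le\big(A_-^2+|\ell|A_+^2\big)/D .
\tag{S10}
$$

Next we bound $(v_3,d^a)$. The vector $v_3$ has the form $p\phi_3+q\phi_3^*$. Reverse the signs of $\mathrm{Re}\,p$ and $\mathrm{Re}(\omega q)$, keeping $\mathrm{Re}(\omega p)$ and $\mathrm{Re}\,q$ fixed, and call the result $\tilde v_3$.

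Equation (S3) applies to the field that is radial on the honeycomb and equals $\xi$ on the cores. It gives $(v_3,d^a)=(\tilde v_3,v_1^a+v_2^a)$.

For any complex $p$, we have $|p|^2=\frac43(X^2+XY+Y^2)$ with $X=\mathrm{Re}\,p$ and $Y=\mathrm{Re}(\omega p)$. Reversing one sign increases this by at most a factor of three, so $\|\tilde v_3\|^2\le3\|v_3\|^2$.

The identity $\Lambda^{-2}=(2\Lambda^{-1}-1)/D$ gives

$$
\|v_3\|^2=\frac{8R}{3D^2}\,s_3^2,\qquad R=1-3\lambda+\tfrac74\lambda^2+\tfrac34\lambda^3+\tfrac74\lambda^4 .
$$

Consequently,

$$
|(v_3,d^a)|\le\sqrt{8R}\,s_3A_+/D .
\tag{S11}
$$

Now use $\frac12\|f\|_\Lambda^2\ge(f,b)-\frac12(b,\Lambda^{-1}b)$ with $f=d-v_3$, $b=\kappa Dd^a$ and $\kappa=9/16$. Equations (S9)–(S11) give

$$
\begin{aligned}
e^{(2)}\ge{}&\big[D(\kappa-\tfrac12\kappa^2)-n_-\big]A_-^2+\big[n_+-\tfrac12\kappa^2D|\ell|\big]A_+^2\\
&-\kappa\sqrt{8R}\,s_3A_++\tfrac12(P-\nu)s_3^2 .
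\end{aligned}
\tag{S12}
$$

*The coefficient of $A_-^2$ is positive.* We have $\kappa-\kappa^2/2>2/5$. With $t=J-3/2\in[0,3/2]$,

$$
180J^2\big(\tfrac25D-n_-\big)=\tfrac98-9t+45t^2-14t^4 .
$$

For $t\le1$, this is at least $\frac98-9t+31t^2$, which has negative discriminant. For $1\le t\le3/2$, it exceeds $\frac{27}2t^2-9t>0$.

*The form in $(A_+,s_3)$ is positive definite.* For $\lambda\le1/2$ we have $R\le1-\frac{17}{10}\lambda$. The function $P-8J/9$ is convex, so it lies above its tangent at $J=3$. Together with Eq. (S5), this gives

$$
P-\nu\ge\tfrac{11}6\big(1-\tfrac{71}{44}\lambda\big)\ge\tfrac{11}6R .
$$

Also, $\frac12D|\ell|=\frac12|\ell|(1-|\ell|^2)<\frac15$. Hence

$$
\kappa^2\Big[\frac{D|\ell|}2+\frac{4R}{P-\nu}\Big]\le\frac{81}{256}\Big(\frac15+\frac{24}{11}\Big)<\frac79\le n_+ ,
$$

which is the required determinant condition.

Thus $e^{(2)}\ge0$, and equality requires $A_\pm=s_3=0$. Equation (S9) then forces $d=0$, which leaves only a uniform shift of $\vartheta$. ∎

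## S4. Proof of Theorem 3

For each site, put $\boldsymbol\varepsilon=\hat{\boldsymbol\theta}+i\hat{\boldsymbol\varphi}$, where $(\hat{\boldsymbol\theta},\hat{\boldsymbol\varphi},\mathbf n)$ is a right-handed frame. A coherent state obeys

$$
\mathbf S|\mathbf n\rangle=S\mathbf n|\mathbf n\rangle+\sqrt{S/2}\;\boldsymbol\varepsilon\,|\mathbf n,S-1\rangle .
$$

A product state is therefore an eigenstate if two conditions hold [10]. The amplitude $\boldsymbol\varepsilon\cdot\mathsf J_m\boldsymbol\varepsilon'$ must vanish on every bond, and every local field must be parallel to its spin.

Both $H$ and Eq. (7) are invariant under the threefold rotation of lattice and pseudospins. It suffices to check bonds along $\mathbf e_1$ and sites of types 0 and 1.

*Bonds.* A bond along $\mathbf e_1$ joins types 0 and 1, or types 2 and 3. In the first case, $\boldsymbol\varepsilon=(1,i,0)$ and $\boldsymbol\varepsilon'=(\zeta,i,-s)$. The amplitude is $\zeta J_x-J_y$, which vanishes by Eq. (8).

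In the second case,

$$
\boldsymbol\varepsilon_{2,3}=\big(-\tfrac\zeta2,\pm\tfrac{\sqrt3}2\zeta,-s\big)+i\big(\mp\tfrac{\sqrt3}2,-\tfrac12,0\big).
$$

The imaginary part of the amplitude cancels. With $J_y=\zeta J_x$, the real part is

$$
\tfrac14\zeta^2(J_x-3J_y)+s^2J_z+\tfrac14(3J_x-J_y)=\tfrac14(1-\zeta)\big[(3+2\zeta+3\zeta^2)J_x+4(1+\zeta)J_z\big].
$$

This also vanishes by Eq. (8).

*Fields.* On a site of type 0, the field points along $z$ by threefold symmetry. On a site of type 1, it is

$$
2S(\mathsf J_1\mathbf n_0+\mathsf J_2\mathbf n_3+\mathsf J_3\mathbf n_2)-B\hat{\mathbf z}=\big(Ss(J_x-3J_y),\ 0,\ 2S(1+2\zeta)J_z-B\big).
$$

The last condition in Eq. (8) makes this parallel to $\mathbf n_1=(s,0,\zeta)$. For $\zeta=-1/3$, every field equals $-2SJ_z\mathbf n$, so the energy per site is $-S^2J_z$.

*Charge.* Only triangles with vertex types $(1,2,3)$ cover the south pole. Each cell contains two of them. They are related by inversion about a site, which preserves both the types and the orientation. The degree is therefore $\pm2$. ∎
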